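\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{{\varepsilon}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Periodic Log-KdV Waves: A Direct Proof of Stability]
{A Direct Proof of the Orbital Stability of Periodic Waves for the
Log-KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Natali, Pastor
and Crist\'ofani \cite{NPC} on the orbital stability of periodic waves
for the logarithmic Korteweg-de Vries equation. The second variation of
the energy is shown to be positive, under the natural constraints, by
completing a square and using the concavity of the logarithm. No
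spectral theory, branch of waves or numerical computation is needed. The
same argument covers every nonconstant periodic wave that does not
vanish. It also removes the nondegeneracy, sign and uniqueness
hypotheses made in \cite{NPC}.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stability of periodic traveling waves of the
logarithmic Korteweg-de Vries (log-KdV) equation
\begin{equation}\label{logKdV}
u_t+u_{xxx}+(u\log u^2)_x=0,
\end{equation}
a model for long waves in granular chains with Hertzian contacts (see
\cite{JP}). The unknown $u=u(x,t)$ is real, and $u\log u^2$ is extended
by zero at $u=0$. A traveling wave $u(x,t)=\phi(x-\omega t)$ has a
profile satisfying
\begin{equation}\label{profile}
-\phi''+\omega\phi-\phi\log\phi^2+A=0
\end{equation}
for some constant $A\in\R$. For $L$-periodic solutions, the formally
conserved quantities are
\[
E(u)=\frac12\int_0^L\big(u_x^2+u^2-u^2\log u^2\big)dx,\quad
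F(u)=\frac12\int_0^Lu^2dx,\quad M(u)=\int_0^Lu\,dx,
\]
and the energy space is $X=H^1_{per}([0,L])$.

On the real line, Carles and Pelinovsky \cite{CP} constructed global
weak solutions and studied the stability of the Gaussian solitary waves.
The periodic problem was taken up by Natali, Pastor and Crist\'ofani
\cite{NPC}, who considered strictly positive or strictly negative waves
of minimal period $L$. Assuming uniqueness and continuous dependence for
the Cauchy problem, they obtained orbital stability in $X$ in two
situations (we use the numbering of the arXiv version).
\begin{itemize}
\item[(i)] $A=0$, with any $\omega\in\R$ and any $L>\sqrt2\pi$
\cite[Theorem 4.5]{NPC}.
\item[(ii)] $A\neq0$, provided that the Jacobian of $(M,F)$ with respect
to $(\omega,A)$ is nonzero and that there is $\Phi$ with
$\mathcal L\Phi\in\operatorname{span}\{1,\phi\}$ and
$\langle\mathcal L\Phi,\Phi\rangle<0$ \cite[Theorem 4.13]{NPC}.
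\end{itemize}
Here $\mathcal L=-\partial_x^2+\omega-2-\log\phi^2$ is the linearized
operator. Their proof, which builds on \cite{NN}, constructs smooth
families of waves and counts the nonpositive eigenvalues of $\mathcal L$.
The count uses Floquet theory, a continuation argument, and a constant
whose sign is found numerically. The methods of \cite{GSS} and
\cite{Johnson} then give stability. Further computations in
\cite[Remark 4.17]{NPC} suggest that the provisos in (ii) always hold.

Several general stability criteria are available. Those of
\cite{BMR}, \cite{BJK} and \cite{Johnson} require information on the
Hessian of the action of \eqref{profile}. Closest to the present work is
the criterion of Alves, Natali and Pastor \cite{ANP}, who adapt a
Lyapunov functional of Stuart \cite{Stuart} and need neither a family of
waves nor a Jacobian. They still assume that $\mathcal L$ has one
negative eigenvalue and a simple kernel, and they deduce constrained
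positivity from this and from a function $\Phi$ as in (ii). The shortest
analytic route to (i) that we can assemble from the literature thus has
three stages: monotonicity of the period function, from a criterion such
as that of \cite{Schaaf}; oscillation theory, to convert this into an
eigenvalue count as in \cite{Johnson}; and the criterion of \cite{ANP}
with $\Phi=\phi$.

We prove the constrained positivity directly, and so bypass the period
monotonicity, the eigenvalue count and the function $\Phi$. The classical
Jacobi-Picone device completes the square in
$\langle\mathcal Lv,v\rangle$ by means of a solution of $\mathcal Ly=0$.
For $y=\phi'$ it breaks down at the crest and at the trough, where
$\phi'$ vanishes. The new observation is that, when $v$ is orthogonal to
$1$ and $\phi$, one may insert a quadratic polynomial in $\phi$ into the
square. A suitable polynomial cancels both singularities, and the
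remainder is nonnegative because the logarithm is concave
(Proposition \ref{positivity}).

The outcome is Theorem \ref{main}: \emph{for all $\omega$ and $A$, every
nonconstant, nowhere vanishing solution of \eqref{profile} with minimal
period $L$ is orbitally stable in $X$.} This contains (i), and (ii)
without its provisos. The estimate holds for every weak solution, so
uniqueness is not assumed (nor is it proved). As in \cite{NPC}, we do not
consider waves that change sign.

Section 2 constructs global weak solutions. Section 3 describes the
profiles and proves the positivity result. Section 4 deduces orbital
stability. Propositions \ref{weak} and \ref{waves} serve only to show
that the solutions and waves in question exist, and are not used in the
stability estimate.

\section{Global Weak Solutions}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner
product and norm of $L^2_{per}([0,L])$, and
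$\|v\|_X^2=\|v\|^2+\|v'\|^2$. Fix $C_0$ such that
$\|v\|_\infty\le C_0\|v\|_X$ for all $v\in X$.

\begin{definition}
A weak solution with datum $u_0\in X$ is a bounded map $u:\R\to X$,
continuous for the norm $\|\cdot\|_\infty$, which solves \eqref{logKdV}
in the sense of distributions and satisfies $u(0)=u_0$ and
\begin{equation}\label{cons}
M(u(t))=M(u_0),\quad F(u(t))=F(u_0),\quad E(u(t))\le E(u_0),
\qquad t\in\R.
\end{equation}
\end{definition}

The solutions in the stability theorems of \cite{NPC} lie in $C(\R;X)$
and conserve $E$, $F$ and $M$, so they are weak solutions in this sense.
Existence is obtained in \cite{CP} and \cite{NPC} by regularizing the
nonlinearity. On the circle the standard Galerkin method suffices; see
\cite{NC} for its use with the logarithmic Klein-Gordon equation.

\begin{proposition}\label{weak}
Every $u_0\in X$ is the datum of at least one weak solution.
\end{proposition}

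\begin{proof}
Let $\Pi_n$ be the projection onto the Fourier modes of order at most
$n$, and let $E'(u)=-u_{xx}-u\log u^2$. By Peano's theorem the
finite-dimensional system
\[
\partial_tu_n=\partial_x\Pi_nE'(u_n),\qquad u_n(0)=\Pi_nu_0,
\]
has a local solution. It conserves $M$. It conserves $E$ because
$\partial_x\Pi_n$ is skew-symmetric, and $F$ because
$\langle\partial_xu_n,E'(u_n)\rangle=0$. In particular it extends to all
$t\in\R$. Since $u^2\log u^2\le2|u|^3$, we have
\[
\|u_n\|_X^2\le 2E(u_n)+4C_0F(u_n)\|u_n\|_X .
\]
Thus $u_n$ is bounded in $X$ and $\partial_tu_n$ is bounded in
$H^{-2}_{per}$, uniformly in $n$ and $t$. By interpolation, the $u_n$ are
equicontinuous in $t$ with values in $H^{3/4}_{per}$, hence for
$\|\cdot\|_\infty$. By the Arzel\`a-Ascoli theorem, a subsequence
converges locally uniformly in $(x,t)$ to some $u$, and then
$u_n(t)\rightharpoonup u(t)$ in $X$ for each $t$. The uniform convergence
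lets us pass to the limit in the equation, in $M$, in $F$ and in the
terms of $E$ without derivatives. The term $\|u_x\|^2$ is weakly lower
semicontinuous. As $\Pi_nu_0\to u_0$ in $X$, this gives \eqref{cons}.
\end{proof}

\section{Periodic Traveling Waves and the Second Variation}

\subsection{The profiles}

Let $\phi$ be a positive nonconstant solution of \eqref{profile} with
minimal period $L$, and put $a=\min\phi$ and $b=\max\phi$. By uniqueness
for \eqref{profile}, the zeros of $\phi'$ are simple and $\phi$ is
symmetric about each of them. Hence $\phi'$ has exactly two zeros in a
period: the trough, where $\phi=a$, and the crest, where $\phi=b$.

Primes will denote derivatives in $x$, and dots will denote derivatives
of functions of $z\in[a,b]$. Integrating \eqref{profile} once gives
$(\phi')^2=P(\phi)$ and $\phi''=\frac12\dot P(\phi)$, where
\[
P(z)=(\omega+1)z^2-z^2\log z^2+2Az-B
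\]
and $B$ is a constant. The function $P$ is positive on $(a,b)$ and has
simple zeros at $a$ and $b$. Therefore
\begin{equation}\label{factor}
P(z)=(z-a)(b-z)R(z),
\end{equation}
with $R$ smooth and positive on $[a,b]$.

\begin{proposition}\label{concave}
The function $R$ is concave. Consequently, on $[a,b]$,
\begin{equation}\label{Rineq}
(z-a)\dot R(z)\le R(z),\qquad -(b-z)\dot R(z)\le R(z).
\end{equation}
\end{proposition}

\begin{proof}
The function $P(z)/(z-a)=\int_0^1\dot P((1-\lambda)a+\lambda z)\,d\lambda$
vanishes at $b$. Integrating its derivative from $z$ to $b$, we obtain
the usual formula for a second divided difference,
\begin{equation}\label{Rformula}
R(z)=-\int_0^1\!\!\int_0^1\lambda\,
\ddot P\big((1-\lambda)a+\lambda\mu b+\lambda(1-\mu)z\big)\,d\lambda\,d\mu .
\end{equation}
Since $-\ddot P(z)=4\log z+4-2\omega$ is concave, so is $R$. The tangent
line to $R$ at $z$ lies above the graph, so it is positive at $a$ and at
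$b$. This gives \eqref{Rineq}.
\end{proof}

For completeness, we recover the waves of case (i), which were
constructed in \cite{NPC}.

\begin{proposition}\label{waves}
If $A=0$, $\omega\in\R$ and $L>\sqrt2\pi$, then \eqref{profile} has a
positive solution and a negative solution with minimal period $L$.
\end{proposition}

\begin{proof}
First let $\omega=0$. For $0<B<1$, the function $P$ is positive between
two simple zeros $0<a<1<b$. This gives a solution $\phi_0$ with minimal
period
\[
2\int_a^b\frac{dz}{\sqrt{P(z)}}
=2\int_0^\pi R\Big(\frac{a+b}2+\frac{b-a}2\cos\theta\Big)^{-1/2}d\theta,
\]
which is continuous in $B$ by \eqref{Rformula}. As $B\to1$, we have
$a,b\to1$ and $R\to2$, so the period tends to $\sqrt2\pi$. As $B\to0$, we
have $a\to0$, and the period exceeds
$2\int_a^1z^{-1}(1-\log z^2)^{-1/2}dz\to\infty$. So every $L>\sqrt2\pi$
is attained. For general $\omega$, take $\pm e^{\omega/2}\phi_0$.
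\end{proof}

\subsection{Positivity of the second variation}

We return to arbitrary $\omega$ and $A$. The quadratic form of
$\mathcal L$ is
\[
Q(v)=\int_0^L\Big((v')^2+(\omega-2-\log\phi^2)v^2\Big)dx,\qquad v\in X.
\]
The next statement is the heart of the proof.

\begin{proposition}\label{positivity}
If $v\in X$ and $\langle v,1\rangle=\langle v,\phi\rangle=0$, then
$Q(v)\ge0$. Equality holds only if $v$ is a multiple of $\phi'$.
\end{proposition}

\begin{proof}
Put $r=z-a$ and $s=b-z$. For $\alpha,\beta\in\R$, set
\[
p=\alpha r^2+\beta s^2,\qquad q=\frac{2(\alpha^2r^3-\beta^2s^3)}{R}.
\]
From now on all functions of $z$ are evaluated at $z=\phi(x)$, so that
$(\phi')^2=rsR$. The value of $p$ is $\alpha(b-a)^2$ at the crest and
$\beta(b-a)^2$ at the trough. We may therefore choose $\alpha$ and
$\beta$ so that
\[
N:=\phi''v+p
\]
vanishes at both points.

\medskip
\noindent{\bf Step 1: completing the square.}
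Differentiating \eqref{profile} gives
$\phi'''=(\omega-2-\log\phi^2)\phi'$. Hence, almost everywhere,
\[
\Big(\frac{\phi''v^2+2pv}{\phi'}\Big)'
=(\omega-2-\log\phi^2)v^2+2\dot p\,v+\frac{2Nv'}{\phi'}
-\frac{N^2-p^2}{(\phi')^2}.
\]
We rewrite this as
\begin{equation}\label{square}
(v')^2+(\omega-2-\log\phi^2)v^2+2\dot p\,v
=\Big(v'-\frac N{\phi'}\Big)^2+W+J',
\end{equation}
where
\[
W=\Big(\frac q{\phi'}\Big)'-\frac{p^2}{(\phi')^2},\qquad
J=\frac{\phi''v^2+2pv-q}{\phi'}.
\]

\medskip
\noindent{\bf Step 2: $W$ is nonnegative.}
For any smooth function $h$ of $z$, \eqref{factor} gives
\[
\Big(\frac{2h}{\phi'}\Big)'=2\dot h-h\frac{\dot P}{P}
=2\dot h-h\Big(\frac1r-\frac1s+\frac{\dot R}R\Big).
\]
Taking $h=r^3/R$ and $h=-s^3/R$, we find
\begin{align*}
\Big(\frac{2r^3}{R\phi'}\Big)'
&=\frac{r^4}{(\phi')^2}+\frac{r^2}R\Big(5-\frac{3r\dot R}R\Big),\\
-\Big(\frac{2s^3}{R\phi'}\Big)'
&=\frac{s^4}{(\phi')^2}+\frac{s^2}R\Big(5+\frac{3s\dot R}R\Big).
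\end{align*}
By \eqref{Rineq}, the last bracket in each line is at least $2$. Since
\[
\frac{p^2}{(\phi')^2}=\frac{\alpha^2r^4+\beta^2s^4}{(\phi')^2}
+\frac{2\alpha\beta rs}R,
\]
the singular terms in $W$ cancel, and
\begin{equation}\label{W}
W\ge\frac{2(\alpha^2r^2-\alpha\beta rs+\beta^2s^2)}R
\ge\frac{\alpha^2r^2+\beta^2s^2}R.
\end{equation}

\medskip
\noindent{\bf Step 3: $J$ tends to zero at each zero $x_0$ of $\phi'$.}
We have
\[
\phi'\phi''J=N^2-(p^2+\phi''q).
\]
Since $N\in X$ and $N(x_0)=0$, the Cauchy-Schwarz inequality gives
\[
N(x)^2\le|x-x_0|\,\Big|\int_{x_0}^x(N')^2\Big|=o(|x-x_0|).
\]
By \eqref{factor}, $\phi''$ equals $-\frac12(b-a)R$ at the crest and
$\frac12(b-a)R$ at the trough. So $p^2+\phi''q$ vanishes at both points.
Being a smooth function of $\phi$, it is $O(|x-x_0|^2)$. As $\phi'\phi''$
has a simple zero at $x_0$, it follows that $J(x)\to0$ when $x\to x_0$.

\medskip
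\noindent{\bf Step 4: integration.}
The function $J$ is locally absolutely continuous on each of the two open
half-periods where $\phi'\ne0$. Integrate \eqref{square} over compact
intervals exhausting these half-periods. By Step 3, the term $J'$
contributes nothing in the limit. Neither does $2\dot p\,v$, because
$\dot p$ is a linear combination of $1$ and $\phi$. By \eqref{W} and
monotone convergence,
\begin{equation}\label{key}
Q(v)\ge\int_0^L\Big(v'-\frac N{\phi'}\Big)^2dx
+\int_0^L\frac{\alpha^2r^2+\beta^2s^2}R\,dx\ge0.
\end{equation}
If $Q(v)=0$, then $\alpha=\beta=0$ and $v'=\phi''v/\phi'$. Thus
$v=c_1\phi'$ on the half-period where $\phi$ increases and $v=c_2\phi'$
on the other one, for some constants $c_1,c_2$. Finally,
$0=\langle v,1\rangle=(c_1-c_2)(b-a)$, so $c_1=c_2$.
\end{proof}

\section{Orbital Stability of the Periodic Waves}

We measure the distance from $u\in X$ to the orbit of $\phi$ in two ways:
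\[
\rho(u)=\inf_{y\in\R}\|u-\phi(\cdot+y)\|_X,\qquad
\rho_\infty(u)=\inf_{y\in\R}\|u-\phi(\cdot+y)\|_\infty\le C_0\rho(u).
\]
The second distance is useful because it is continuous along weak
solutions.

\begin{definition}
The wave $\phi$ is orbitally stable in $X$ if every $\ve>0$ admits a
$\delta>0$ with the following property. Whenever
$\|u_0-\phi\|_X<\delta$, a weak solution with datum $u_0$ exists, and
every such solution satisfies $\rho(u(t))<\ve$ for all $t\in\R$.
\end{definition}

The passage from Proposition \ref{positivity} to stability is standard.
We use a penalized energy, as in \cite{ANP} and \cite{Stuart}. Let
$\phi>0$ be as in Section 3, let $H=E+\omega F+AM$, and define
\[
V_k(u)=H(u)-H(\phi)+k\big(M(u)-M(\phi)\big)^2
+k\big(F(u)-F(\phi)\big)^2 .
\]
The function $z^2\log z^2$ is smooth for $z\ge a/2$, and \eqref{profile}
says that $H'(\phi)=0$. Taylor's formula therefore gives
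\begin{equation}\label{taylor}
H(\phi+v)-H(\phi)=\tfrac12Q(v)+O\big(\|v\|_\infty\|v\|^2\big)
\quad\text{for } v\in X,\ \|v\|_\infty\le a/2.
\end{equation}

\begin{proposition}\label{lyapunov}
There is an integer $k\ge1$ such that $\rho(u)^2\le kV_k(u)$ for all
$u\in X$ with $\rho_\infty(u)\le1/k$.
\end{proposition}

\begin{proof}
Otherwise, for every $k$ there is $u_k$ with $\rho_\infty(u_k)\le1/k$
and $V_k(u_k)<\rho(u_k)^2/k$. In particular, $u_k$ is not a translate of
$\phi$. After translating $u_k$, we may assume that $\phi$ is a point of
the orbit nearest to $u_k$ in $L^2$. Then $v_k=u_k-\phi$ satisfies
$\langle v_k,\phi'\rangle=0$.

Choose a translate $\phi_k$ of $\phi$ with
$\|u_k-\phi_k\|_\infty\le1/k$. Then
$\|\phi_k-\phi\|\le2\|u_k-\phi_k\|\to0$. The $\phi_k$ are equicontinuous,
so $\phi_k\to\phi$ uniformly, and hence $\|v_k\|_\infty\to0$.

Let $w_k=v_k/\|v_k\|_X$. Along a subsequence, $w_k$ converges to some
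$w$ weakly in $X$ and uniformly. Dividing the inequality
$V_k(u_k)<\|v_k\|_X^2/k$ by $\|v_k\|_X^2$ and using \eqref{taylor}, we get
\[
\tfrac12Q(w_k)+k\langle w_k,1\rangle^2
+k\big\langle w_k,\phi+\tfrac12v_k\big\rangle^2\le o(1).
\]
Since $Q(w_k)$ is bounded, it follows that
$\langle w,1\rangle=\langle w,\phi\rangle=0$. By weak lower
semicontinuity, we also have $Q(w)\le\limsup Q(w_k)\le0$. As
$\langle w,\phi'\rangle=0$, Proposition \ref{positivity} forces $w=0$.
But then $w_k\to0$ uniformly, so $Q(w_k)=\|w_k\|_X^2+o(1)\to1$, a
contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\omega,A\in\R$, and let $\phi$ be a nonconstant, nowhere vanishing
solution of \eqref{profile} with minimal period $L$. Then $\phi$ is
orbitally stable in $X=H^1_{per}([0,L])$. More precisely, there are
$\delta_0,C>0$ such that every weak solution whose datum satisfies
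$\|u_0-\phi\|_X<\delta_0$ obeys
\begin{equation}\label{estimate}
\inf_{y\in\R}\|u(t)-\phi(\cdot+y)\|_X\le C\|u_0-\phi\|_X
\qquad\text{for all }t\in\R.
\end{equation}
\end{theorem}

\begin{proof}
Weak solutions exist by Proposition \ref{weak}, so it suffices to prove
\eqref{estimate}. By the symmetry $(u,\phi,A)\mapsto(-u,-\phi,-A)$, we may
assume that $\phi>0$. Fix $k$ as in Proposition \ref{lyapunov}. By
\eqref{taylor}, there is $C\ge1$ such that
$kV_k(u_0)\le C^2\|u_0-\phi\|_X^2$ for all $u_0$ in a ball of $X$
centered at $\phi$. Take $\delta_0$ smaller than the radius of this ball
and than $1/(2kC_0C)$.

At any time $t$ with $\rho_\infty(u(t))\le1/k$,
Proposition \ref{lyapunov} and \eqref{cons} give
\begin{equation}\label{trap}
\rho(u(t))^2\le kV_k(u(t))\le kV_k(u_0)\le C^2\|u_0-\phi\|_X^2,
\end{equation}
and hence $\rho_\infty(u(t))<1/(2k)$. So the continuous function
$t\mapsto\rho_\infty(u(t))$ takes no value in $[1/(2k),1/k]$. It is less
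than $1/(2k)$ at $t=0$, and therefore at all times. Thus \eqref{trap}
holds for every $t\in\R$.
\end{proof}

\begin{remark}
The proof of \eqref{estimate} for $\phi>0$ uses only two properties of
$f(u)=u\log u^2$: it is smooth near $[a,b]$, and $f'$ is concave on
$[a,b]$. The estimate therefore holds for the periodic waves of
$u_t+u_{xxx}+f(u)_x=0$ whenever $f$ has these properties, for solutions
that are continuous in the uniform norm and satisfy the analogue of
\eqref{cons}. Examples are the positive waves for $f(u)=u^m$ with
$1<m\le2$. For the KdV equation, $m=2$, the stability of all periodic
waves is known; see \cite{Johnson}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANP} G. Alves, F. Natali and A. Pastor, \emph{Sufficient
conditions for orbital stability of periodic traveling waves},
J. Differential Equations 267 (2019), 879--901; arXiv:1611.04771.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka and L. M. Rodrigues,
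\emph{Co-periodic stability of periodic waves in some Hamiltonian PDEs},
Nonlinearity 29 (2016), 3241--3308; arXiv:1505.01382.

\bibitem{BJK} J. C. Bronski, M. A. Johnson and T. Kapitula, \emph{An
index theorem for the stability of periodic travelling waves of
Korteweg-de Vries type}, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011),
1141--1173; arXiv:0907.4331.

\bibitem{CP} R. Carles and D. Pelinovsky, \emph{On the orbital stability
of Gaussian solitary waves in the log-KdV equation}, Nonlinearity 27
(2014), 3185--3202; arXiv:1401.1738.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability
theory of solitary waves in the presence of symmetry I}, J. Funct. Anal.
74 (1987), 160--197.

\bibitem{JP} G. James and D. Pelinovsky, \emph{Gaussian solitary waves
and compactons in Fermi-Pasta-Ulam lattices with Hertzian potentials},
Proc. R. Soc. A 470 (2014), 20130462.

\bibitem{Johnson} M. A. Johnson, \emph{Nonlinear stability of periodic
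traveling wave solutions of the generalized Korteweg-de Vries equation},
SIAM J. Math. Anal. 41 (2009), 1921--1947; arXiv:0901.4948.

\bibitem{NC} F. Natali and E. Cardoso Jr., \emph{Orbital stability of
periodic standing waves for the logarithmic Klein-Gordon equation},
arXiv:1911.11096.

\bibitem{NN} F. Natali and A. Neves, \emph{Orbital stability of periodic
waves}, IMA J. Appl. Math. 79 (2014), 1161--1179.

\bibitem{NPC} F. Natali, A. Pastor and F. Crist\'ofani, \emph{Orbital
stability of periodic traveling-wave solutions for the log-KdV equation},
J. Differential Equations 263 (2017), 2630--2660; arXiv:1408.1709.

\bibitem{Schaaf} R. Schaaf, \emph{A class of Hamiltonian systems with
increasing periods}, J. Reine Angew. Math. 363 (1985), 96--109.

\bibitem{Stuart} C. A. Stuart, \emph{Lectures on the orbital stability of
standing waves and application to the nonlinear Schr\"odinger equation},
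Milan J. Math. 76 (2008), 329--399.

\end{thebibliography}

\end{document}
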